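# Edge separators for $K_t$-minor-free graphs from a single cutting rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the edge separator theorem of Joret, Lochet and Seweryn and of their product structure theorem for line graphs, with the same constants. Their proof alternates between removing a small tree and removing a small cut. We treat the tree as one more terminal set and always remove a minimum cut. One double count bounds the cut, and one contraction shows that the step can be repeated.

## 1. The theorem, previous work, and what is new

Graphs are finite and simple, and $L(G)$ is the line graph of $G$. The strong product $H\boxtimes K_q$ has vertex set $V(H)\times\{1,\dots,q\}$, with distinct vertices $(a,x)$ and $(b,y)$ adjacent when $a=b$ or $ab\in E(H)$.

Throughout, $t\ge 3$, the graph $G$ is $K_t$-minor-free with $n$ vertices, $m$ edges and maximum degree $\Delta$, and
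$$p=\sqrt{(t-3)\Delta m}+\Delta .$$

**Theorem** (Joret, Lochet and Seweryn [3]).

**(a)** *For every $w\colon V(G)\to[0,\frac12]$ of total weight $1$, there is a set $S$ of at most $(t-1)\lfloor p\rfloor$ edges such that every component of $G-S$ has weight at most $\frac12$.*

**(b)** *$L(G)$ is isomorphic to a subgraph of $H\boxtimes K_{\lfloor p\rfloor}$ for some graph $H$ of treewidth at most $t-2$. Consequently $\operatorname{tw}(L(G))\le (t-1)\lfloor p\rfloor-1$.*

These are Theorems 1–3 of [3]. Kostochka and Thomason proved that $K_t$-minor-free graphs satisfy $m=O(t\sqrt{\log t}\,n)$. Since $\Delta\le\sqrt{\Delta n}$, the bound in (a) is therefore $O(t^2(\log t)^{1/4}\sqrt{\Delta n})$. This conversion is our only use of an outside result.

**Previous work.** Edge separators of size $O(\sqrt{\Delta n})$ were found by Diks, Djidjev, Sýkora and Vrťo (1993) for planar graphs, and by Sýkora and Vrťo (1993) for bounded genus. The simplest proof of the Theorem that I know is the one in [3], although I could not search the later literature. It adapts the vertex separator argument of Alon, Seymour and Thomas [1], as refined by Illingworth, Scott and Wood [2].

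That proof quotes the tree-or-separator lemma of [1] and transfers it to edges through the line graph. It then builds rooted partitions by an induction with five cases: a disconnected region, an unused branch set, a single vertex, a small tree, and a small cut. Finally, it extracts the separator from a tree-decomposition of $L(G)$.

**What is new.**

1. *The tree-or-separator dichotomy disappears.* We add a cheapest connected set meeting all the terminal sets to the list of terminal sets, and take a minimum cut for the enlarged list. This one rule replaces the case analysis.
2. *The cut is bounded directly.* A double count shows that its size $f$ satisfies $f(f-\Delta)\le(t-3)\Delta m$. We need neither the lemma of [1] nor its transfer to edges, and there is no threshold to optimise. The same count gives a stronger bound in terms of the degree sequence (Section 5).
3. *There are no rooted partitions to glue.* We colour edges greedily under one invariant, and read off both (a) and (b) from the colouring. Part (a) uses no line graphs or tree-decompositions.

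Three ideas are borrowed from [1, 2, 3]: keeping a clique minor around each remaining region, averaging over distance levels, and using the minimality of a cut to extend a branch set.

## 2. The cutting rule

A component is *nontrivial* if it has an edge. A vertex set is *connected* if it is nonempty and induces a connected subgraph.

Let $C$ be a connected subgraph of $G$, and let $A_1,\dots,A_h$ be nonempty subsets of $V(C)$, where $0\le h\le t-2$. In this section we work inside $C$. The *cost* of a vertex set is the number of edges of $C$ with at least one end in it.

> Let $A_0$ be a connected set of minimum cost that meets each of $A_1,\dots,A_h$. Call $F\subseteq E(C)$ a **blocker** if no nontrivial component of $C-F$ meets all of $A_0,A_1,\dots,A_h$.

**Lemma 1.** *There is a blocker with at most $p$ edges.*

*Proof.* The edges with an end in $A_0$ form a blocker. So the minimum size $f$ of a blocker is at most the cost of $A_0$. We may assume $f>\Delta$.

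For $0\le i\le h$ and $v\in V(C)$, let $d_i(v)$ be the minimum cost of a connected set that contains $v$ and meets each of $A_1,\dots,A_i$. Then:

1. $d_0(v)\le\Delta$, and $d_h(v)\ge \operatorname{cost}(A_0)\ge f$.
2. If $i\ge1$ and $v\in A_i$, then $d_i(v)=d_{i-1}(v)$.
3. If $uv\in E(C)$, then $|d_i(u)-d_i(v)|\le\Delta$, since adding one vertex to a set raises its cost by at most $\Delta$.

Fix an integer $s$ with $\Delta\le s<f$, and label each vertex $v$ with the least $i$ such that $d_i(v)>s$. By (1), the label exists and lies in $\{1,\dots,h\}$. By (2), no vertex of $A_i$ has label $i$. Let $B_s$ be the set of edges whose ends have different labels. Each component of $C-B_s$ carries a single label $i$, and hence misses $A_i$. So $B_s$ is a blocker, and $|B_s|\ge f$.

Suppose $uv\in B_s$, and let $i$ be the smaller of its two labels. Then $1\le i\le h-1\le t-3$, and exactly one of $d_i(u),d_i(v)$ exceeds $s$. For a given edge $uv$ and a given $i$, this happens for at most $\Delta$ integers $s$, by (3). Thus each edge lies in at most $(t-3)\Delta$ of the sets $B_s$, and
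$$(f-\Delta)^2\le f(f-\Delta)\le\sum_{s=\Delta}^{f-1}|B_s|\le(t-3)\Delta m .$$
Hence $f\le p$. ∎

## 3. The greedy colouring

We colour the edges of $G$, using one new colour at each step. At any time, a *region* is a component of the graph formed by all the vertices of $G$ and the uncoloured edges. A vertex *sees* a colour if it is incident with an edge of that colour. A region sees the colours that its vertices see.

For a region $C$, define a graph $C^+$ as follows. Start with $C$ and add one new vertex for each colour that $C$ sees. Make these new vertices pairwise adjacent, and join each of them to the vertices of $C$ that see that colour. We maintain the invariant

$$C^+\text{ is }K_t\text{-minor-free for every nontrivial region }C. \tag{$*$}$$

Initially no edge is coloured, so $C^+=C\subseteq G$ and $(*)$ holds.

**The step.** Choose a nontrivial region $C$, and let $c_1,\dots,c_h$ be the colours it sees. Contracting $C$ to one vertex turns $C^+$ into $K_{h+1}$, so $h\le t-2$ by $(*)$. For $1\le i\le h$, let $A_i$ be the set of vertices of $C$ that see $c_i$. Choose $A_0$ as in Section 2, and **give a new colour to a smallest blocker $F$.**

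Lemma 1 gives $|F|\le p$. Also $F\neq\emptyset$, since $C$ is nontrivial and meets all of $A_0,\dots,A_h$.

**Lemma 2.** *The step preserves $(*)$.*

*Proof.* Regions other than $C$ are unaffected. Let $D$ be a nontrivial component of $C-F$. We show that $D^+$, formed after the step, is a minor of $C^+$, formed before it.

Put $U_0=A_0$, and $U_j=\{c_j\}$ for $1\le j\le h$. In $C^+$ the sets $U_0,\dots,U_h$ are disjoint, connected and pairwise adjacent. For each $j$, every vertex of $A_j$ lies in $U_j$ or has a neighbour in $U_j$.

Since $F$ is a blocker, $D$ misses $A_i$ for some $i\in\{0,\dots,h\}$. Let $W$ consist of $U_i$ and the vertices of all components of $C-F$ that meet $A_i$. Then $W$ is connected in $C^+$ and disjoint from $D$. It has two further properties.

* *Every old colour $c_j$ seen by $D$ lies outside $W$ and has a neighbour in $W$.* Indeed, $D$ meets $A_j$, so $j\ne i$, and $U_j$ is disjoint from and adjacent to $U_i$.

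* *Every vertex $x$ of $D$ that sees the new colour has a neighbour in $W$.* Let $xy\in F$. By minimality, $F\setminus\{xy\}$ is not a blocker. So when $xy$ is put back into $C-F$, the component containing it meets all of $A_0,\dots,A_h$. Since $D$ misses $A_i$, the component of $C-F$ containing $y$ must meet $A_i$. Hence $y\in W$.

Contract $W$ to a single vertex, and let this vertex represent the new colour. By the two properties, the resulting minor of $C^+$ contains $D^+$ as a subgraph. ∎

Repeat the step until every edge is coloured. Number the colours $1,\dots,N$ in order of use, and let $C_j$ be the region chosen at step $j$. We have proved:

> Each colour $j$ is used on at most $\lfloor p\rfloor$ edges, all in $C_j$, and $C_j$ sees at most $t-2$ colours smaller than $j$.

## 4. Proof of the Theorem

**(a)** Call a region *heavy* if its weight exceeds $\frac12$. If no region is heavy at the start, take $S=\emptyset$. Otherwise, let $j$ be the first step after which no region is heavy. Such a step exists because the final regions are single vertices. Step $j$ changes only $C_j$, so $C_j$ is heavy.

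Let $F$ be the set of edges of colour $j$. Let $S$ consist of $F$ and all edges of the smaller colours seen by $C_j$. Then $|S|\le(t-1)\lfloor p\rfloor$.

Every edge that has an end in $C_j$ but is not an edge of $C_j$ was coloured before step $j$, and so lies in $S$. Thus each component of $G-S$ either is a component of $C_j-F$ or is disjoint from $C_j$. The former have weight at most $\frac12$ by the choice of $j$. The latter have weight less than $\frac12$ because $C_j$ is heavy. ∎

**(b)** Define $H$ on $\{1,\dots,N\}$ by joining $a<b$ when $C_b$ sees colour $a$. If two edges of colours $a<b$ share an end, then that end lies in $C_b$, so $ab\in E(H)$. Mapping the $r$th edge of colour $j$ to $(j,r)$ therefore embeds $L(G)$ in $H\boxtimes K_{\lfloor p\rfloor}$.

Each vertex $j$ of $H$ has at most $t-2$ smaller neighbours, and they form a clique. To see this, let $a<b$ be two of them. Since $C_j$ sees $b$, it shares a vertex with $C_b$. Regions only split over time, so $C_j\subseteq C_b$. As $C_j$ sees $a$, so does $C_b$, and $ab\in E(H)$.

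For $j=1,\dots,N$ in turn, create a bag consisting of $j$ and its smaller neighbours. Attach it to the bag of the largest of these neighbours, which contains all of them. If $j>1$ has no smaller neighbour, attach it to any earlier bag. This gives a tree-decomposition of $H$ with bags of size at most $t-1$, so $\operatorname{tw}(H)\le t-2$.

Replacing each colour in each bag by the edges of that colour gives a tree-decomposition of $L(G)$ with bags of size at most $(t-1)\lfloor p\rfloor$. ∎

## 5. A stronger bound from the same proof

Adding a vertex to a set raises its cost by at most the degree of that vertex. So property (3) in Lemma 1 holds with $\max\{\deg_G u,\deg_G v\}$ in place of $\Delta$. The double count then gives $f(f-\Delta)\le(t-3)M$, where
$$M=\sum_{uv\in E(G)}\max\{\deg_G u,\deg_G v\}\;\le\;\min\Big\{\Delta m,\ \sum_{v\in V(G)}(\deg_G v)^2\Big\}.$$
Nothing else in the proof depends on the value of $p$. Hence both parts of the Theorem hold with $p$ replaced by $\sqrt{(t-3)M}+\Delta$.

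In particular, $K_t$-minor-free graphs have balanced edge separators of size $O\big(t^{3/2}\sqrt{\sum_v(\deg_G v)^2}\big)$. For planar graphs, a bound of this form is due to Gazit and Miller [4].

## References

[1] N. Alon, P. Seymour and R. Thomas, *A separator theorem for nonplanar graphs*, J. Amer. Math. Soc. 3 (1990).

[2] F. Illingworth, A. Scott and D. R. Wood, *Product structure of graphs with an excluded minor*, Trans. Amer. Math. Soc. Ser. B (2024).

[3] G. Joret, W. Lochet and M. T. Seweryn, *Edge separators for graphs excluding a minor*, arXiv preprint, December 2022.

[4] H. Gazit and G. L. Miller, *Planar separators and the Euclidean norm*, SIGAL International Symposium on Algorithms (1990).
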